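\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the centres of convex subsets of spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong form of Tits' centre conjecture for closed convex subsets of dimension at most five in an arbitrary spherical building, and for all closed convex subsets of a building whose irreducible factors have rank at most six. The case of dimension at most two is due to A.~Balser and A.~Lytchak. The general case remains open.
\end{abstract}

\maketitle

J.~Tits proposed his centre conjecture (see \cite{T}) as an approach to the theorem on normalizers of unipotent subgroups, which B.~Weisfeiler \cite{W} and A.~Borel and Tits \cite{BT} then obtained by other means. The conjecture has been proved for convex subcomplexes of thick buildings (\cite{MT}, \cite{LR}, \cite{R}). Its strong form, which is the one arising in invariant theory, concerns all closed convex subsets (\cite{BMR}, Conj.~2.10; \cite{BMR2}, Conj.~7.4; \cite{LR}, Question~1.2). It was proved in \cite{BL} for subsets of dimension at most two.

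\begin{thm}
Let $\Delta$ be a spherical building, not necessarily thick, and let $\Sigma$ be a closed convex subset of $\Delta$ containing a point which has no antipode in $\Sigma$. Suppose that $\dim\Sigma\le5$, or that all irreducible factors of $\Delta$ have rank at most $6$. Then the isometry group of $\Sigma$ fixes a point of $\Sigma$ which has no antipode in $\Sigma$.
\end{thm}

The first hypothesis means that $\Sigma$ is not itself a building (\cite{BL2}, Th.~1.1). In the absence of a fixed point we shall find in $\Sigma$ a canonical contractible simplicial complex. Its dimension is at least three by the following result.

\smallskip
\noindent(FP) \emph{A finite group acting simplicially on a contractible complex of dimension at most two has a fixed point.}
\smallskip

\noindent For finite complexes (FP) is proved in \cite{S1} and \cite{PS}, using the classification of finite simple groups. The general case is Theorem~1.2 of the recent preprint \cite{S2}. A simplex of dimension three will give us a point of root type without an antipode, and a normalizer argument will then give a fixed point.

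Let $X$ be the Euclidean cone over $\Delta$. It is a complete CAT(0) space, its apartments are Euclidean vector spaces, and its \emph{faces} are closed polyhedral cones (see \cite{KL}). For $x,y\in X$ the sum $x+y$ and the product $\ip xy$ are computed in any apartment containing $x$ and $y$. The sum is not associative. The function $\ip x\cdot$ is linear on faces and is concave, being a nonpositive multiple of a Busemann function. Thus
\[
\ip x{y+z}\ge\ip xy+\ip xz .
\]
Every point $z$ has a neighbourhood such that all faces meeting it contain~$z$.

Let $C\subset X$ be the cone over $\Sigma$. Isometries of $C$ will always be those induced by isometries of $\Sigma$, and when speaking of arcs we identify a nonzero point of $C$ with its direction in $\Sigma$. Call $x\in C$ \emph{opposed} if $x+y=0$ for some $y\in C$.

\begin{lem}\label{ideal}
If $x,y\in C$ and $x$ is unopposed, then $x+y$ is unopposed.
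\end{lem}

\begin{proof}
We may assume that $x$ and $y$ are linearly independent. Suppose that $m=x+y$ has an opposite $m'\in C$. A short initial part of the arc from $m$ to $y$ lies in an apartment with $m'$, so it extends to a half circle in $\Sigma$ ending at $m'$. Together with the arc from $x$ to $m$ this is a local geodesic of length greater than $\pi$. Its initial part of length $\pi$ ends at an antipode of~$x$.
\end{proof}

By a \emph{measure} we mean a finite sum $\nu=\sum\nu_i\delta_{x_i}$ with $x_i\in C$ and $\nu_i\ge0$. Put $F_\nu=\sum\nu_i\ip{x_i}\cdot$, and let $b(\nu)$ be the unique minimum point of $|z|^2/2-F_\nu(z)$ on $X$. This is the barycentre of $\nu$ multiplied by the total mass. It lies in $C$ and depends continuously on the weights. By the first variation, $b=b(\nu)$ is characterized by the relations
\begin{equation}\label{bar}
F_\nu\le\ip b\cdot,\qquad F_\nu(b)=|b|^2 .
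\end{equation}
In particular $|b(\nu)|$ is the maximum of $F_\nu$ on the unit ball. Following \cite{KLM}, call $\nu$ \emph{semistable} if $b(\nu)=0$, that is, if $F_\nu\le0$. In that case
\[
N(\nu)=\{z\in C: F_\nu(z)=0\}
\]
is a closed convex cone.

\begin{lem}\label{pert}
Consider measures supported in a fixed finite set $S\subset C$, and let $\nu$ be a semistable one.

{\rm(a)} Let $z\in N(\nu)\cap S$ or $z=0$. If $\nu'$ is close enough to $\nu+\delta_z$ (to $\nu$, if $z=0$), then $b(\nu')\in N(\nu)$.

{\rm(b)} If $\nu'$ is semistable and close enough to $\nu$, then $N(\nu')\subset N(\nu)$.
\end{lem}

\begin{proof}
Choose finitely many vectors generating the model chamber, and call the corresponding vectors in all chambers of $X$ generators. As $e$ runs over the generators, the products $\ip xe$ with $x\in S$ take finitely many values. Hence $F_\nu(e)=0$ as soon as $|F_\nu(e)|$ is small enough.

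Write $b'=b(\nu')=\sum t_je_j$, where $t_j>0$ and the $e_j$ are generators of one chamber. By \eqref{bar}, $F_{\nu'}(e_j)=\ip{b'}{e_j}$, and $b(\nu+\delta_z)=z$. As $\nu'$ tends to $\nu+\delta_z$, the point $b'$ tends to $z$, and so $F_\nu(e_j)$ tends to $0$ uniformly. This proves (a). If $\nu'$ is semistable and $\sum t_je_j\in N(\nu')$, then $F_{\nu'}(e_j)=0$ for all $j$, which gives (b).
\end{proof}

We now attach a reflection group to $C$; compare the decomposition into cells in \cite{BL2}. Let $n=\dim\Sigma+1$. The $n$--dimensional intersections of $C$ with faces will be called \emph{pieces}, and those with apartments \emph{flats}. A flat is a convex cone and a finite union of pieces. A piece and a point of $C$ lie in a common flat, so the pieces cover $C$. Any two pieces lie in a common flat.

\begin{lem}\label{charts}
There exist a Euclidean space $E$ of dimension $n$, a finite group $W$ generated by reflections of $E$, and a map $\rho_\kappa\colon C\to E$ for each piece $\kappa$, with the following properties.

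{\rm(a)} The map $\rho_\kappa$ is a linear isometry on every flat containing $\kappa$.

{\rm(b)} On any given piece, any two of these maps differ by an element of~$W$.

{\rm(c)} Let $\Omega$ be a closed chamber of $W$, and let $\theta(x)$ be the point of $\Omega$ conjugate to $\rho_\kappa(x)$. For every isometry $\gamma$ of $C$ there is a unique linear isometry $g$ of $E$ which preserves $\Omega$ and satisfies $\theta\circ\gamma=g\circ\theta$.

{\rm(d)} If $W$ is nontrivial and irreducible on $E$, then some irreducible factor of $\Delta$ has rank at least $n$.
\end{lem}

\begin{proof}
Fix a piece $\kappa_0$, and let $E$ be its linear span in an apartment $A_0$. A flat containing $\kappa$ and $x$ represents $x$ by a vector in the span of $\kappa$. This vector is determined by the restriction of $\ip x\cdot$ to $\kappa$, so it does not depend on the flat. Identifying the span of $\kappa$ with $E$ by means of a flat containing $\kappa$ and $\kappa_0$, we obtain $\rho_\kappa(x)$. Then (a) holds, and $\rho_\kappa=\rho_{\kappa_0}$ on $\kappa\cup\kappa_0$.

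Define $w(\kappa,\kappa')\in O(E)$ by the condition that $\rho_\kappa=w(\kappa,\kappa')\rho_{\kappa'}$ on $\kappa'$, and let $W$ be generated by these elements. Then (b) holds. All our identifications come from isomorphisms of apartments, so each element of $W$ is the restriction of an element of the Weyl group of $A_0$. Hence $W$ is finite. Moreover, the kernels of the projections of $E$ to the factors of $A_0$ are $W$--stable, whence (d).

The element $w(\kappa,\kappa')$ fixes $\rho_{\kappa_0}(\kappa\cap\kappa')$ pointwise. It is therefore trivial or a reflection when $\dim(\kappa\cap\kappa')\ge n-1$. Any two pieces of a flat are joined by a chain of such pairs, and $w(\kappa,\kappa'')=w(\kappa,\kappa')w(\kappa',\kappa'')$ for pieces of one flat. Thus $W$ is generated by reflections.

For (c), observe that the sums
\begin{equation}\label{sum}
(\cdots((t_0x_0+t_1x_1)+t_2x_2)+\cdots)+t_kx_k,\qquad t_i\ge0,
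\end{equation}
of given points $x_i$ lie in a union of faces whose number is bounded in terms of $k$ and $\Delta$. Indeed, a face and the next point lie in one apartment. Consequently $\gamma$ carries an $n$--dimensional convex part of each piece $\kappa$ into some piece $\kappa^\gamma$. Since $\gamma$ preserves products, $\rho_{\kappa^\gamma}\circ\gamma=g_\kappa\rho_\kappa$ with $g_\kappa\in O(E)$. It follows that $g_\kappa w(\kappa,\kappa')=w(\kappa^\gamma,\kappa'^\gamma)g_{\kappa'}$. Taking $\kappa'=\kappa_0$, we see that all $g_\kappa$ lie in $Wg_{\kappa_0}$. The same relation then shows that $g_{\kappa_0}$ normalizes $W$, and the element of $Wg_{\kappa_0}$ preserving $\Omega$ is the required one. It is unique because $\theta(C)$ spans~$E$.
\end{proof}

We call $\theta(x)$ the \emph{type} of $x$, and the maps $w\rho_\kappa$, $w\in W$, \emph{charts}. Charts preserve norms and do not increase distances, since they are isometric on each piece. A \emph{chart at} $z$ is a chart $w\rho_\kappa$ with $z\in\kappa$ and $w\rho_\kappa(z)=\theta(z)$.

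Let $\varphi$ be the open face of $\Omega$ containing $\theta(z)$. Denote by $p_z$ a chart at $z$ followed by the orthogonal projection to the span of $\varphi$. On any piece, two charts at $z$ differ by an element of $W$ which, by Lemma~\ref{charts}(a), fixes $\theta(z)$ and hence $\varphi$. So $p_z$ is well defined. If $y\in\theta^{-1}(\varphi)$ is close to $z$, then a piece containing $y$ contains $z$, and a chart at $z$ belonging to this piece is also a chart at $y$.

The connected components of the sets $\theta^{-1}(\varphi)$ will be called \emph{cells}. By the last remark a cell $c$ is open in $\theta^{-1}(\varphi)$, and $p_z$ is the same map $p_c$ for all $z\in c$. Thus
\begin{equation}\label{lin}
p_c(y)=\theta(y),\qquad \ip yx=\ip{\theta(y)}{p_c(x)}\qquad(y\in\overline c,\ x\in C).
\end{equation}
If $|p_c(x)|=|x|$, then every chart at a point of $c$ sends $x$ to $p_c(x)$. This applies to $x\in c$. Hence $c$ is convex and $\theta$ is isometric on $\overline c$. Isometries of $C$ permute the cells. The intersection of $C$ with a face lies in one piece, and so meets a bounded number of cells.

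\begin{lem}\label{mean}
If $\nu=\sum\nu_i\delta_{x_i}$ and $c$ is the cell of $b=b(\nu)$, then $\theta(b)=\sum\nu_ip_c(x_i)$.
\end{lem}

\begin{proof}
We may assume that $\sum\nu_i=1$. Let $B$ be a small closed ball in $C$ with centre $b$. Every piece meeting $B$ contains $b$, so $p_c$ is affine on each segment in $B$. For small $t>0$ the points $y_i=(1-t)b+tx_i$ lie in $B$, and $p_c(y_i)=(1-t)\theta(b)+tp_c(x_i)$. For $z\in B$ the points $b$, $z$, $x_i$ lie in an apartment, whence $\sum\nu_i\ip{y_i}z=(1-t)\ip bz+tF_\nu(z)$. By \eqref{bar}, $b$ is therefore the barycentre of $\sum\nu_i\delta_{y_i}$. It remains to apply Jensen's inequality (\cite{St}, Th.~6.2) on $B$ to the coordinates of $p_c$ and of $-p_c$.
\end{proof}

\begin{lem}\label{finite}
Suppose that $C$ contains an unopposed point $y$, and let $\mathcal F$ be the set of cells containing unopposed points. Then every group $\Gamma$ of isometries of $C$ has a finite orbit in $\mathcal F$.
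\end{lem}

\begin{proof}
For unopposed $x_0,\dots,x_k$, formula \eqref{sum} defines a continuous map of the standard $k$--simplex to $C$. Let $D(x_0,\dots,x_k)$ be the set of cells met by its image. This is a subset of $\mathcal F$ by Lemma~\ref{ideal}, and its size is bounded in terms of $k$. We claim that there is an $m$ such that any unopposed points $x_1,\dots,x_m$ satisfy
\begin{equation}\label{meet}
D(x_1,\dots,x_t)\cap D(x_{t+1},\dots,x_m)\ne\emptyset\quad\text{for some }t.
\end{equation}

Take $k=2\dim X+2$. The image of a simplex lies in a compact polyhedron of dimension at most $\dim X$, which embeds in $\mathbb R^{k-1}$. By the topological Radon theorem \cite{BB}, two disjoint faces of the $k$--simplex have intersecting images. Enumerate each of the sets $D(\cdots)$ for the subsequences of $x_1,\dots,x_m$. Colour each $(k+1)$--element set of indices by such a pair of disjoint faces, together with the numbers of a common cell in their two enumerations. For large $m$, Ramsey's theorem gives a monochromatic set $a_0<\dots<a_k<b_0<\dots<b_k$. In $(a_0,\dots,a_k)$ replace $a_k$ by $b_k$, then $a_{k-1}$ by $b_{k-1}$, and so on. Each step leaves one of the two faces unchanged, so it does not change the common cell. This proves \eqref{meet} with $t=a_k$.

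Suppose that all orbits in $\mathcal F$ are infinite. A group is not a finite union of cosets of subgroups of infinite index \cite{N}. Hence there is an ultrafilter on $\Gamma$ containing all the sets $\{g:gc\ne c'\}$, $c,c'\in\mathcal F$. The words ``for almost all $g_1$, for almost all $g_2$, \dots, for almost all $g_m$'' define an ultrafilter on $\Gamma^m$. Put $x_t=g_1\cdots g_ty$. The intersection in \eqref{meet} is a translate of $A\cap g_{t+1}B$, where $A$ depends only on $g_1,\dots,g_t$, and $B$ only on $g_{t+2},\dots,g_m$. Let $B^*$ consist of the cells which lie in $B$ for almost all $(g_{t+2},\dots,g_m)$. It is finite, since $|B|$ is bounded. For almost all $g_{t+1}$ the finite set $g_{t+1}^{-1}A$ misses $B^*$, and then it misses almost all $B$. Thus for almost all $(g_1,\dots,g_m)$ the intersections in \eqref{meet} are empty for every $t$, a contradiction.
\end{proof}

Call a cell \emph{full} if $\theta$ maps it onto an open face of $\Omega$. If $W$ fixes no nonzero vector, the closure of a full cell is a simplicial cone whose open faces are again full cells. The full cells then form the cone over a simplicial complex lying in $\Sigma$.

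Call a measure \emph{admissible} if it is semistable and the image of its support under every chart spans $E$. The second condition holds whenever the support contains $n$ linearly independent points of one piece. Let $Z$ be the union of the cones $N(\nu)$ over all admissible $\nu$. It is invariant under the isometries of~$C$.

\begin{lem}\label{soul}
Suppose that $C$ contains an unopposed point, that $W$ fixes no nonzero vector, and that an admissible measure exists. Then $Z$ is a union of closures of full cells, the complex $Z\cap\Sigma$ is contractible, and the cells of $Z$ of largest dimension consist of unopposed points.
\end{lem}

\begin{proof}
Let $\nu=\sum\nu_i\delta_{x_i}$ be admissible, with all $\nu_i>0$, and put $N=N(\nu)$. Among the open faces of $\Omega$ meeting $\theta(N)$ take one, $\varphi$, of largest dimension $d$. Let $z\in N\cap\theta^{-1}(\varphi)$, and let $c$ be its cell. For small $\varepsilon\ge0$ the point $b=b(\nu+\delta_z+\varepsilon\delta_{x_j})$ is close to $z$ and lies in $N$ by Lemma~\ref{pert}. By the maximality of $d$ it lies in $c$. Lemma~\ref{mean} gives
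\[
\theta(b)=\sum\nu_ip_c(x_i)+\theta(z)+\varepsilon p_c(x_j).
\]
For $\varepsilon=0$ we obtain $\sum\nu_ip_c(x_i)=0$. So the positive combinations of the $p_c(x_j)$ fill the span of $\varphi$, and the convex set $\theta(N\cap c)$ is a neighbourhood of $\theta(z)$ in $\varphi$. This set is thus open in $\varphi$. It is also closed, since $N$ is complete. Hence $c$ is full and lies in $N$.

Any $x\in N$ lies in a flat with a $d$--dimensional part of $c$. The intersection of $N$ with this flat is convex, has dimension at least $d$, and in a chart is covered by faces of $W$ of dimension at most $d$. So $x$ is in the closure of a cell of the kind just considered. This proves the first assertion.

We note the following consequence of Lemma~\ref{pert}. Let $\nu$ be admissible, let $\lambda$ be a measure which is not semistable, and let $t_0\ge0$ be the largest number for which $\nu+t_0\lambda$ is semistable. Then
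\begin{equation}\label{first}
F_\lambda(w)>0\quad\text{for some }w\in N(\nu+t_0\lambda).
\end{equation}
Indeed, take $w=b(\nu+t\lambda)$ with $t$ slightly larger than $t_0$; then $|w|^2=(t-t_0)F_\lambda(w)$. In particular $Z\ne\{0\}$.

Let $Y$ be a finite subcomplex of $Z\cap\Sigma$. We shall contract $Y$ in $Z\setminus\{0\}$. This suffices for the second assertion, since the metric and the weak topology of a simplicial complex give the same homotopy type. Write $z\in Y$ as a combination $\sum a_v(z)v$ of the vertices of its simplex, and put
\[
\lambda(z)=\sum a_v(z)\delta_v,\qquad h(z)=\sum\max\Bigl(a_v(z)-\frac1{2n},\,0\Bigr)v .
\]
By \eqref{lin}, $F_{\lambda(z)}=\ip z\cdot$ on $C$. Some $a_v(z)$ is at least $1/n$, and vertices of a simplex have nonnegative products. Hence $\ip z{h(z)}\ge1/(2n^2)$.

For each simplex $\sigma$ of $Y$ choose an admissible $\nu_\sigma$ with $\sigma\subset N(\nu_\sigma)$. Choose a partition of unity $(\psi_\sigma)$ on $Y$ such that $\psi_\sigma(z)>0$ only if $a_v(z)<1/(2n)$ for all $v\notin\sigma$. Then $\nu(z)=\sum\psi_\sigma(z)\nu_\sigma$ is admissible and $h(z)\in N(\nu(z))$. Fix an admissible $\nu_0$ and an unopposed point $y$, and for $0\le s\le1$ put
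\[
\nu(z,s)=(1-s)\nu(z)+s\nu_0,\qquad\lambda(z,s)=(1-s)\lambda(z)+s\delta_y .
\]
All these measures are supported in one finite set. The point $u=(1-s)z+sy$ is nonzero and $F_{\lambda(z,s)}(u)=|u|^2$. Therefore the convex function $t\mapsto|b(\nu(z,s)+t\lambda(z,s))|$, which vanishes at $t=0$, tends to infinity uniformly in $(z,s)$. It takes a given value $\varepsilon>0$ at a unique point $t_\varepsilon(z,s)>0$, which depends continuously on $(z,s)$. Let $\mu_\varepsilon(z,s)$ be the corresponding measure, and put $H(z,s)=b(\mu_\varepsilon(z,s))$.

The semistable measures of the form $\nu(z,s)+t\lambda(z,s)$, $t\ge0$, are admissible and form a compact set $Q$. Cover $Q$ by neighbourhoods $O(\mu)$, $\mu\in Q$, in which Lemma~\ref{pert}(a), with zero in place of its point $z$, and Lemma~\ref{pert}(b) hold. As $\varepsilon\to0$, the measures $\mu_\varepsilon(z,s)$ approach $Q$ uniformly. So $H$ takes values in $Z\setminus\{0\}$ for small $\varepsilon$. The map $H(\cdot,1)$ is constant.

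For $s=0$, evaluation at $h(z)$ gives $t_\varepsilon(z,0)\ip z{h(z)}\le\varepsilon|h(z)|$. Hence, for $\varepsilon$ small enough and every $z$, the measures $\mu_\varepsilon(z,0)$ and $\nu(z)$ lie in one and the same $O(\mu)$. Then $H(z,0)$ and $h(z)$ both lie in the convex cone $N(\mu)$. Both have positive product with $z$, so the segment joining them lies in $Z\setminus\{0\}$. The same is true of the segment from $h(z)$ to $z$. This gives the required contraction.

Finally, let $c\subset N(\nu)$ be a cell of $Z$ of largest dimension, and suppose that $z\in c$ has an opposite $z'\in C$. By \eqref{lin}, $p_c(z')=-\theta(z)$. Let $x$ be unopposed. As $c$ is full, for large $s$ there is a point $y\in c$ with $\theta(y)=s\theta(z)-p_c(x)$. Put $\lambda=\delta_x+\delta_y+s\delta_{z'}$; then $F_\lambda=0$ on $c$. The point $u=x+y$ is unopposed, so $u\ne sz$. Since $p_c(u)=s\theta(z)$, it follows that $|u|>s|z|$. Therefore
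\[
F_\lambda(u)=|u|^2+s\ip{z'}u>0,
\]
and $\lambda$ is not semistable. The convex cone $N(\nu+t_0\lambda)\subset Z$ of \eqref{first} contains $c$, and $c$ is open in it by the maximality of its dimension. The concave function $F_\lambda$ vanishes on $c$, so it is nonpositive on the whole cone. This contradicts \eqref{first}.
\end{proof}

The next lemma follows the proof of Engel's theorem. It corresponds to the lemma on normalizers in nilpotent groups used in \cite{W}. For subcomplexes, vertices of root type are treated by other arguments in \cite{LR} and \cite{R}.

\begin{lem}\label{engel}
Let $R\subset E$ be a $W$--stable root system all of whose roots have square length $2$, and let $U$ be the set of unopposed points with type in $R$. Then for every finite subset of $U$ there is a point $y\in C$ which has positive product with all its elements.
\end{lem}

\begin{proof}
The product of two points of $U$ is an integer not less than $-1$. If it equals $-1$, their sum lies in $U$. By Zorn's lemma there is a maximal subset $M\subset U$ for whose finite subsets the assertion holds. Suppose that $M\ne U$.

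Consider a sequence $w_0,\dots,w_k$ in $U\setminus M$ such that $w_{j+1}=w_j+x_j$, where $x_j\in M$ and $\ip{w_j}{x_j}=-1$. If $y$ has positive product with all $x_j$, the numbers $\ip{w_j}y$ increase strictly and lie in the set $\ip R{\theta(y)}$. So $k<|R|$. The last term $w$ of a longest sequence therefore has the following property: $x+w\in M$ whenever $x\in M$ and $\ip xw=-1$.

Take a finite subset of $M$ and adjoin to it all such sums $x+w$. Since $\ip{x+w}w=1$, the resulting finite set $M_1\subset M$ is closed under this operation. Let $y$ have positive product with all elements of $M_1$. We shall find a point with the same property for $M_1\cup\{w\}$, contrary to the maximality of $M$.

We may assume that $\ip wy\le0$. Put $y_t=y+tw$, and define $t_0\ge0$ by $\ip w{y_{t_0}}=0$. It is enough to show that $\ip x{y_{t_0}}>0$ for all $x\in M_1$, since we can then take $t$ slightly larger than $t_0$. If $\ip xw\ge0$, then $\ip x{y_t}>0$ for all $t\ge0$. Let $\ip xw=-1$, and suppose that the concave function $\ip x{y_t}$ vanishes at some $t_1\in(0,t_0]$. It then decreases strictly for $t\ge t_1$.

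In a flat containing $y$ and $w$ choose a piece $\kappa$ which contains $y_t$ for all $t\ge t_1$ close to $t_1$, and put $\rho=\rho_\kappa$. The integer $\ip{\rho x}{\rho w}$ is the right derivative of our function at $t_1$, so it is negative. It is not less than $\ip xw$, so it equals $-1$. Thus $\rho$ preserves the distance between $x$ and $w$, and hence their midpoint. It follows that
\[
\ip{x+w}{y_{t_1}}=\ip x{y_{t_1}}+\ip w{y_{t_1}}\le0 .
\]
This is impossible, since $x+w\in M_1$ and $\ip{x+w}w\ge0$.
\end{proof}

\begin{proof}[Proof of the Theorem]
We prove by induction on $n$ that every group $\Gamma$ of isometries of $C$ fixes an unopposed point. If $n=1$, then $\Sigma$ is a point. Each of the two restrictions in the Theorem passes to convex subsets and to links.

First we show that it suffices to find a nonzero fixed point $v$. Suppose that $v$ has an opposite $v'\in C$. As in Lemma~\ref{ideal}, every direction of $\Sigma$ at $v$ is the beginning of a half circle in $\Sigma$ ending at $v'$. These directions form a closed convex subset $L$ of the link of $v$ in $\Delta$, and $\dim L<\dim\Sigma$. By Lemma~\ref{ideal} there are unopposed points arbitrarily close to $v$. The direction to such a point has no antipode in $L$, for otherwise the arc from it to $v$ would extend to a local geodesic longer than $\pi$. By induction $\Gamma$ fixes a direction $\xi$ without an antipode in $L$. A point $x$ close to $v$ in the direction $\xi$ is fixed by $\Gamma$. It is unopposed, since the direction from $v$ to an opposite of $x$ would be an antipode of $\xi$.

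By Lemma~\ref{finite}, a normal subgroup $\Gamma_1$ of finite index preserves a cell $c$ containing an unopposed point. The closure of $c$ is a Euclidean convex cone which is not a subspace. So the centre of mass of its intersection with the unit ball is a nonzero point fixed by $\Gamma_1$. Hence the fixed cone of $\Gamma_1$ contains an unopposed point. Replacing $C$ by this cone, we may assume that $\Gamma$ is finite. By the same passage to fixed cones and induction on the order, we may assume that $\Gamma$ is simple.

Assume now that $\Gamma$ fixes no nonzero point. Then every invariant measure is semistable, and in particular admissible measures exist. By induction, an invariant closed convex cone containing an unopposed point has dimension $n$.

The group $W$ fixes no nonzero vector. For, $p_0$ maps $C$ to the fixed space of $W$ and is linear on flats. By Lemma~\ref{mean} its values on an orbit add up to zero. So an iterated sum of an orbit of unopposed points is an unopposed point of the invariant cone $p_0^{-1}(0)$. This cone has dimension $n$, whence $p_0=0$.

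Thus Lemma~\ref{soul} applies. Let $c$ be a cell of $Z$ of largest dimension $r$. By (FP), $r\ge4$. The opposed points of $\overline c$ form a proper closed face $c^\circ$, possibly $\{0\}$. Indeed, by Lemmas~\ref{ideal} and \ref{soul} we need only check that the sum of two linearly independent opposed points $x,y\in\overline c$ is opposed. If $y'$ is opposite to $y$, then $p_c(y')=-\theta(y)$, so $\ip x{y'}=-\ip xy$. Hence $x$ lies on the arc from $x+y$ to $y'$, and $x+y$ is opposed by Lemma~\ref{ideal}. In particular $\overline c$ has an unopposed vertex.

Next, $W$ is irreducible. Otherwise the type of this vertex lies in a proper irreducible summand $E_1$ of $E$. The points with type in $E_1$ form a closed convex cone $C_1$ of smaller dimension. By induction the stabilizer of $C_1$ in $\Gamma$ fixes a nonzero $x\in C_1$. By Lemma~\ref{charts}(c) the other points of the orbit of $x$ are orthogonal to $x$, so the invariant measure on this orbit is not semistable.

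It follows that $4\le r\le n\le6$, by the hypothesis and Lemma~\ref{charts}(d). By Smith's theorem a group of prime order has a fixed point in the contractible complex $Z\cap\Sigma$. So $\Gamma$ is a nonabelian simple group. The chamber $\Omega$ has at most six symmetries, and therefore $\Gamma$ preserves types.

Let $n=4$. Call a triangle of a complex free if it lies in exactly one tetrahedron. From each tetrahedron of $Z_0=Z\cap\Sigma$ which has free triangles, remove its interior and the interior of its first free triangle, in a fixed order of the types. These collapses give an invariant contractible complex $Z_1$. Repeating the operation we obtain $Z_2,Z_3,\dots$. Every triangle of a tetrahedron of $Z_j$ lies in a second tetrahedron of $Z_{j-1}$.

Let $l$ be the number of reflections in $W$. By (FP), $Z_l$ contains a tetrahedron. A generic half circle in $E$ starting inside $\Omega$ crosses $l$ walls, so it lifts, with preservation of types, to a path in $Z_0$ which starts in this tetrahedron and passes to a different tetrahedron at each wall. If $c_1\ne c_2$ are two consecutive cells, then by \eqref{lin} the chart $p_{c_1}$ maps them onto two chambers with a common wall. These chambers are distinct, since otherwise $c_1$ and $c_2$ would be joined by a segment with types inside $\Omega$. So the path is a local geodesic of length $\pi$. Its initial point is opposed, contrary to Lemma~\ref{soul}.

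There remain $n=5$ and $n=6$, where $W$ is of type $A_n$, $B_n$, $D_n$ or $E_6$. Call a vector of $E$ \emph{good} if it is conjugate to the type of an unopposed point. Let $J$ be the set of indices of the good fundamental weights. We claim that $|J|\ge4$.

Let $V$ be the span of $\theta(c^\circ)$, and put $K=\theta(\overline c)+V$. This cone has dimension $r$ and is a union of faces of $W$. Take $v$ in the relative interior of $c^\circ$ and an opposite $v'\in C$. Since $p_c(v')=-\theta(v)$, the type of $y+tv'$ is conjugate to $\theta(y)-t\theta(v)$ for $y\in c$ and $t\ge0$, and by continuity for $y\in\overline c$. By Lemma~\ref{ideal} all vectors of $K\setminus V$ are therefore good. Choose a nonzero vector of $K$ orthogonal to $V$, and an $r$--dimensional closed face of $W$ in $K$ containing it. As $W$ is irreducible, any two nonzero vectors of this face have positive product. So its $r$ edges lie outside $V$, which proves the claim.

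We also have the following rule:
\begin{equation}\label{rule}
\text{if $\alpha,\beta$ are good, then $\ip\alpha{w\beta}<0$ and $\alpha+w\beta$ is good for some $w\in W$.}
\end{equation}
For, let $x,y$ be unopposed points with types conjugate to $\alpha,\beta$. By Lemma~\ref{ideal} it suffices to find $\gamma\in\Gamma$ with $\ip x{\gamma y}<0$. If there is none, then $x$ lies in the invariant convex cone on which all the functions $\ip{\gamma y}\cdot$ are nonnegative. Their sum is nonpositive, so they vanish on this cone. Its dimension is then less than $n$, a contradiction.

The zero vector is not good. By Lemma~\ref{engel}, applied to an orbit, no root of $R$ is good, where $R$ is the root system $A_n$ or $E_6$ in the corresponding types and $R=\{\pm e_i\pm e_j\}$ in types $B_n$ and $D_n$. We finish by adding vectors at an obtuse angle, as in \cite{LR}.

In type $A_n$ the set $J$ contains $k$ and $n+1-k$ for some $k$. The corresponding weights are represented, modulo constants, by characteristic functions of subsets of $\{1,\dots,n+1\}$ of these sizes. If the subsets have $a$ common elements, the product is $a-k(n+1-k)/(n+1)$. It is negative only if $a\le1$. The sum is then zero or a root, contrary to \eqref{rule}.

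In types $B_n$ and $D_n$ the vector $e_1$ is not good, by \eqref{rule}, and $e_1+e_2$ is a root. Hence $n=6$ and $J=\{3,4,5,6\}$, so that $\alpha=e_1+\dots+e_6$ is good. If $\ip\alpha{w\alpha}<0$, then $\alpha+w\alpha$ is conjugate to $0$, $2e_1$ or $2e_1+2e_2$, again contrary to \eqref{rule}.

In type $E_6$, in Bourbaki's numbering, $\omega_2$ is a root. So $J$ contains $1$ or $6$, say $1$. The only negative value of $\ip{\omega_1}{w\omega_1}$ is $-2/3$, and the corresponding sum is conjugate to $\omega_6$. Thus $\omega_6$ is good too. The negative values of $\ip{\omega_1}{w\omega_6}$ are $-4/3$ and $-1/3$, and the corresponding sums are zero and a root. This last contradiction proves the Theorem.
\end{proof}

\noindent\emph{Remark.} We have not proved the strong conjecture in all dimensions. The restrictions in the Theorem were used only to obtain $n\le6$ after $W$ had been shown to be irreducible. So the general case reduces to a finite nonabelian simple group acting on a cone whose group $W$ is irreducible of rank at least $7$. The computation for type $A_n$ remains valid for $n=7$. The first cases that the argument does not reach are $B_7$, $D_7$ and $E_7$.

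\end{document}
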